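\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Multisolitons: a short proof]{A Short Proof of the Existence and Stability of Multisolitons for the Defocusing Energy Critical Wave Equation with Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Chen's theorems on the existence and asymptotic stability of multisolitons for the defocusing quintic wave equation with moving potentials in $\R^3$. It applies to any number of solitons, gives the convergence rate $t^{-1/2}$, and includes existence and conditional stability for unstable solitons. The dispersive theory of charge transfer Hamiltonians is replaced by one Neumann series in a weighted space-time $L^2$ space, and the nonlinearity is handled by one pointwise inequality. The only dispersive estimates we quote are the free Strichartz inequality and the limiting absorption principle for a single static potential.
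\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns solutions of
\begin{equation}\label{eq:main}
\Box u+\sum_{j=1}^m V_j(x-v_jt)\,u+u^5=0,\qquad \Box:=\partial_{tt}-\Delta,\quad x\in\R^3,
\end{equation}
in which each moving potential carries a soliton. The velocities $v_j\in\R^3$ are distinct and $|v_j|<1$. The potentials are real and satisfy
\[
|V_j(x)|\lesssim\jb{x}^{-\beta}\quad\text{for some }\beta>3 .
\]
After decreasing $\beta$, we may and do assume $3<\beta<4$.

For one static potential, the long time dynamics were studied by Jia--Liu--Xu \cite{JLX} and Jia--Liu--Schlag--Xu \cite{JLSX}. Chen \cite{C} constructed multisolitons for \eqref{eq:main} and proved their asymptotic stability. For the focusing equation without potentials, see Martel--Merle \cite{MM} in dimension five and Kadar \cite{Kad} in dimension three. The proof in \cite{C} rests on the linear theory of the memoir \cite{C1}; see also \cite{C2}. That theory uses reversed Strichartz estimates for the perturbed flows, a comparison of energies in different Lorentz frames, and a bootstrap over a decomposition into channels. Chen--Jendrej \cite{CJ} later developed the channel method for Klein--Gordon equations. Our aim is to prove the theorems of \cite{C} without these tools.

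To state the results, let $\gamma_j=(1-|v_j|^2)^{-1/2}$, and let $A_j$ be the linear map of $\R^3$ that multiplies $v_j$ by $\gamma_j$ and fixes $v_j^\perp$. The rest frame of the $j$-th potential is given by the Lorentz transformation
\begin{equation}\label{eq:boost}
t'=\gamma_j(t-v_j\cdot x),\qquad x'=A_j(x-v_jt).
\end{equation}
In this frame the potential is $\widetilde V_j(x')$, where $\widetilde V_j=V_j\circ A_j^{-1}$. Fix real static states $Q_j\in\dot H^1(\R^3)$, with linearized operators $L_j$:
\[
-\Delta Q_j+\widetilde V_jQ_j+Q_j^5=0,\qquad L_j:=-\Delta+\widetilde V_j+5Q_j^4 .
\]
As in \cite{C}, we assume throughout that zero is neither an eigenvalue nor a resonance of $L_j$, and we call $Q_j$ \emph{stable} if $L_j$ has no eigenvalues. The solitons and their sum are
\[
w_j(t,x):=Q_j\big(A_j(x-v_jt)\big),\qquad W:=\sum_{j=1}^m w_j .
\]

Write $u[t]=(u(t),\partial_tu(t))$ and $\cH=\dot H^1\times L^2$. Solutions of \eqref{eq:main} are taken in the usual class: $u[t]$ is continuous in $\cH$, and $u\in L^5_tL^{10}_x$ locally in time. By the standard local theory, such a solution is determined by its Cauchy data. A \emph{free wave} is a solution of $\Box g=0$ with data in $\cH$.

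\begin{thm}[Existence of a pure multisoliton]\label{thm:exist}
Let $Q_1,\dots,Q_m$ be stable. Then \eqref{eq:main} has a solution $u$ on some interval $[T,\infty)$ with
\[
\|u[t]-W[t]\|_{\cH}\lesssim t^{-1/2},\qquad t\ge T .
\]
\end{thm}

\begin{thm}[Asymptotic stability]\label{thm:stab}
Let $Q_1,\dots,Q_m$ be stable. There are $\epsilon,T_0>0$ such that, whenever $t_0\ge T_0$ and
\[
\|u[t_0]-W[t_0]\|_{\cH}\le\epsilon,
\]
the solution $u$ of \eqref{eq:main} with data $u[t_0]$ exists on $[t_0,\infty)$, and there is a free wave $g$ with
\begin{equation}\label{eq:scatter}
\lim_{t\to\infty}\|u[t]-W[t]-g[t]\|_{\cH}=0 .
\end{equation}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{C}. The results of that paper on unstable solitons follow from the same argument; see Section \ref{sec:unstable}.

There are two difficulties. The first is that the solitons decay only like $\jb{x}^{-1}$. The equation for $h=u-W$ therefore has a source outside $L^1_tL^2_x$, and a quadratic term $W^3h^2$ that calls for the false $L^2_tL^\infty_x$ Strichartz estimate. In \cite{C} these terms are estimated in reversed Lorentz norms. We use instead Young's inequality,
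\[
|W|^3h^2+W^2|h|^3+|W|h^4\le\delta\,W^4|h|+C_\delta|h|^5 .
\]
The intermediate powers then amount to a small short range potential plus the usual quintic term. Besides the energy, we only need the $L^5_tL^{10}_x$ norm of $h$ and a weighted $L^2_{t,x}$ norm around each soliton.

The second difficulty is the linearized equation, which has $m$ moving potentials. We write its solutions as waves produced by $m$ sources, one near each soliton, and take the sources as the unknowns. They lie in weighted $L^2(\R^{1+3})$ spaces, on which a Lorentz transformation is just a change of variables. So no energy has to be transferred between frames. The sources satisfy an $m\times m$ system whose diagonal is inverted by Plancherel's theorem in each rest frame. The off-diagonal entries are small for large time, by the Cauchy--Schwarz inequality in Kirchhoff's formula. A Neumann series solves the system.

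Several of these ideas come from earlier work. The reduction to a system of one-potential problems is Faddeev's method. It was applied to Schr\"odinger charge transfer models by Yajima \cite{Y} and Hagedorn \cite{H}, and to Schr\"odinger multisolitons by Perelman \cite{P}. The Plancherel argument is Kato's \cite{K2}, and the passage from weighted $L^2$ bounds to Strichartz bounds follows Rodnianski--Schlag \cite{RS}. The summation by Huygens' principle in Section \ref{sec:free} is adapted from Smith--Sogge \cite{SS}. Estimates in $L^2$ along timelike lines are central in Beceanu--Goldberg \cite{BG} and in \cite{C1,C2}, and our Lemma \ref{lem:cross} takes the place of the truncated Duhamel estimates of \cite{C1}. The weighted $L^2$ bound on the soliton interaction, which gives the rate $t^{-1/2}$, appears in \cite{C}. No result of \cite{C,C1,C2} is assumed below.

\subsection*{Notation}
We write $\jb{x}=(1+|x|^2)^{1/2}$, and $\jb{\cdot,\cdot}$ is the scalar product of $L^2(\R^3)$. Implicit constants may depend on $\beta$ and on the $V_j$, $v_j$, $Q_j$. They never depend on the times $T$, $\tau$, $t_0$.

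\subsection*{Organization}
Section \ref{sec:prelim} contains the facts we need about static states. Section \ref{sec:main} states two linear estimates and derives the theorems from them. The Appendix proves the two estimates.

\section{Preliminaries: Static States and Their Linearizations}\label{sec:prelim}

We use the following bound several times:
\begin{equation}\label{eq:conv}
\int_{\R^3}\frac{\jb{z}^{-\beta}}{|x-z|^2}\,dz\lesssim\jb{x}^{-2}.
\end{equation}
The region $|x-z|\ge\jb{x}/2$ contributes $O(\jb{x}^{-2})$ because $\beta>3$. On its complement $\jb{z}\ge\jb{x}/2$, so the contribution is $O(\jb{x}^{1-\beta})$.

\begin{lem}\label{lem:decay}
Each static state satisfies $|Q_j(x)|\lesssim\jb{x}^{-1}$.
\end{lem}

\begin{proof}
Let $P=(4\pi|x|)^{-1}*|\widetilde V_jQ_j|$. Since $\widetilde V_jQ_j^2\in L^1$, the Cauchy--Schwarz inequality and \eqref{eq:conv} give $P\lesssim\jb{x}^{-1}$. By Kato's inequality,
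\[
\Delta|Q_j|\ge\operatorname{sgn}(Q_j)\,\Delta Q_j\ge-|\widetilde V_jQ_j|=\Delta P .
\]
Thus $|Q_j|-P$ is subharmonic and lies in $L^6$. The mean value inequality on large balls gives $|Q_j|\le P$.
\end{proof}

In particular the potential of $L_j$ is $O(\jb{x}^{-\beta})$, and the classical limiting absorption principle applies to it.

\begin{thm}[Kato \cite{K1}, Agmon \cite{A}, Jensen--Kato \cite{JK}]\label{thm:lap}
Let $L=-\Delta+p$ on $\R^3$, with $p$ real, $|p|\lesssim\jb{x}^{-\beta}$ and $\beta>3$. Suppose that zero is neither an eigenvalue nor a resonance: no solution $\psi\ne0$ of $L\psi=0$ satisfies $\jb{x}^{-\sigma}\psi\in L^2$ for all $\sigma>1/2$. Then $L$ has finitely many eigenvalues, all negative. If $P_c$ is the projection onto the orthogonal complement of the eigenfunctions, then for $s>3/2$
\[
\sup_{\zeta\in\mathbb C\setminus[0,\infty)}\big\|\jb{x}^{-s}(L-\zeta)^{-1}P_c\jb{x}^{-s}\big\|_{L^2\to L^2}<\infty .
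\]
\end{thm}

Let $n_j$ be the number of eigenvalues of $L_j$, counted with multiplicity, and let $n=\sum_jn_j$. The stable case is $n=0$.

\section{Construction and Stability of the Multisolitons}\label{sec:main}

Set
\[
d_j:=\jb{x-v_jt},\qquad\rho_j:=d_j^{-\beta/2},\qquad q_j:=V_j(x-v_jt)+5w_j^4,\qquad q:=\sum_jq_j .
\]
By Lemma \ref{lem:decay}, and because the velocities are distinct,
\begin{equation}\label{eq:basic}
|w_j|\lesssim d_j^{-1},\qquad |q_j|+w_j^4\lesssim\rho_j^2,\qquad\max(d_j,d_k)\gtrsim|t|\quad(j\ne k).
\end{equation}
Each soliton solves $\Box w_j+V_j(x-v_jt)w_j+w_j^5=0$. Hence $u=W+h$ solves \eqref{eq:main} exactly when
\begin{equation}\label{eq:h}
(\Box+q)h=N(h),
\end{equation}
where
\[
N(h):=\sum_j\big(w_j^5+5w_j^4h\big)-(W+h)^5-\sum_{j\ne k}V_j(x-v_jt)\,w_k .
\]

We measure solutions in the space $X$ of functions on $\R^{1+3}$ for which $h[t]$ is continuous in $\cH$ and
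\[
\|h\|_X:=\sup_t\|h[t]\|_{\cH}+\|h\|_{L^5_tL^{10}_x}+\sum_j\|\rho_jh\|_{L^2_{t,x}}<\infty .
\]
We measure sources in the sum space
\[
Y:=L^1_tL^2_x+Z_1+\dots+Z_m,\qquad\|F\|_{Z_j}:=\|\rho_j^{-1}F\|_{L^2_{t,x}} .
\]
If $|F|\le F_0+\dots+F_m$ with all $F_j\ge0$, then splitting $F$ in proportion to the $F_j$ gives
\begin{equation}\label{eq:lattice}
\|F\|_Y\le\|F_0\|_{L^1_tL^2_x}+\sum_{j=1}^m\|F_j\|_{Z_j}.
\end{equation}
By \eqref{eq:basic}, multiplication by $q_j$ is bounded from $X$ to $Z_j$.

The same spaces over $[T,\infty)\times\R^3$ are denoted by $X(T)$, $Y(T)$, $Z_j(T)$. Sources given for $t\ge T$ are always extended by zero. To record the rate in Theorem \ref{thm:exist} we use, for $T\ge1$, the Banach space with norm
\[
\|h\|_{X^\sharp(T)}:=\sup_{\tau\ge T}\,(\tau/T)^{1/2}\|h\|_{X(\tau)},
\]
and we define $Y^\sharp(T)$ and $Z_j^\sharp(T)$ in the same way.

The retarded and advanced solutions of $\Box h=F$ are given by Kirchhoff's formula,
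\begin{equation}\label{eq:kirch}
G^\pm F(t,x):=\int_{\R^3}\frac{F(t\mp|x-z|,z)}{4\pi|x-z|}\,dz .
\end{equation}
The next two statements are proved in the Appendix.

\begin{lem}\label{lem:free}
Free waves satisfy $\|g\|_X\lesssim\|g[0]\|_{\cH}$, and $G^\pm$ are bounded from $Y$ to $X$.
\end{lem}

The values of $G^+F$ depend only on earlier values of $F$, and those of $G^-F$ only on later ones. Therefore $(G^+F)[T]=0$ for $F\in Y(T)$, and
\begin{equation}\label{eq:tail}
\|G^-F\|_{X(\tau)}\lesssim\|F\|_{Y(\tau)}\quad\text{for every }\tau .
\end{equation}

\begin{prop}\label{prop:lin}
For all large $T$ there are linear operators $\Omega^+$ on $X(T)$ and $\Omega^-$ on $X^\sharp(T)$, bounded uniformly in $T$, such that
\[
(\Box+q)\,\Omega^\pm g=\Box g\qquad\text{for }t>T .
\]
Moreover, there is a subspace $E_T\subset\cH$ of dimension $n$ such that $(\Omega^+g-g)[T]\in E_T$ for every $g\in X(T)$.
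\end{prop}

All the nonlinear estimates are contained in one lemma.

\begin{lem}\label{lem:nonlin}
For $T\ge1$ we have $\|N(0)\|_{Y(T)}\lesssim T^{-1/2}$. For every $\delta>0$ there are $r,T_1>0$ such that
\[
\|N(h)-N(\tilde h)\|_{Y(T)}\le\delta\|h-\tilde h\|_{X(T)}
\]
whenever $T\ge T_1$ and $\|h\|_{X(T)},\|\tilde h\|_{X(T)}\le r$.
\end{lem}

\begin{proof}
At a given point, let $j$ be an index for which $d_j$ is smallest. For $b=4,5$, each monomial of $W^b-\sum_kw_k^b$ has a factor $w_k$ with $k\ne j$. Hence
\begin{equation}\label{eq:mixed}
\Big|W^b-\sum_kw_k^b\Big|\lesssim d_j^{1-b}\sum_{k:\,k\ne j}d_k^{-1}.
\end{equation}
The case $b=5$ gives $|N(0)|\lesssim\sum_{j\ne k}\rho_j^2d_k^{-1}$, the sum being over all pairs of distinct indices. By \eqref{eq:conv},
\[
\|\rho_j^2d_k^{-1}\|_{Z_j(T)}^2=\int_T^\infty\!\!\int d_j^{-\beta}d_k^{-2}\,dx\,dt\lesssim\int_T^\infty\jb{(v_j-v_k)t}^{-2}\,dt\lesssim T^{-1}.
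\]
With \eqref{eq:lattice} this proves the first claim.

For $b=4$ and $t\ge1$, the terms on the right of \eqref{eq:mixed} satisfy
\[
d_j^{-3}d_k^{-1}\le\rho_j^2\,d_k^{\beta-4}\lesssim t^{\beta-4}\rho_j^2 ,
\]
since $d_k\ge d_j$ and hence $d_k\gtrsim t$. Young's inequality gives $|(W+h)^4-W^4|\le\eta W^4+C_\eta h^4$ for any $\eta>0$, and $W^4\lesssim\sum_j\rho_j^2$. Taking $\eta$ small and $T_1$ large, we get for $t\ge T_1$ and all $h\in\R$
\[
|\partial_hN(h)|=5\,\Big|(W+h)^4-\sum_jw_j^4\Big|\le\delta\sum_j\rho_j^2+C_\delta h^4 .
\]
The mean value theorem, \eqref{eq:lattice} and H\"older's inequality now give
\[
\|N(h)-N(\tilde h)\|_{Y(T)}\le\delta\sum_j\|\rho_j(h-\tilde h)\|_{L^2_{t,x}}+2C_\delta r^4\|h-\tilde h\|_{L^5_tL^{10}_x}.
\]
Choose $r$ with $2C_\delta r^4\le\delta$.
\end{proof}

\subsection{Stable solitons}
Let $S_T\varphi$ be the free wave with data $\varphi\in\cH$ at time $T$. By Lemma \ref{lem:free}, \eqref{eq:tail} and Proposition \ref{prop:lin}, one constant $C_0$ bounds the operators
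\[
\Omega^+S_T:\cH\to X(T),\qquad\Omega^+G^+:Y(T)\to X(T),\qquad\Omega^-G^-:Y^\sharp(T)\to X^\sharp(T)
\]
for all large $T$. Take $r$ from Lemma \ref{lem:nonlin} with $\delta=1/(2C_0)$, and put $\epsilon=r/(4C_0)$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $T=t_0$ be large and $\|\varphi\|_{\cH}\le\epsilon$. Consider
\begin{equation}\label{eq:Phi}
\Phi_\varphi(h):=\Omega^+\big(S_T\varphi+G^+N(h)\big).
\end{equation}
This map has Lipschitz constant at most $1/2$ on the closed ball of radius $r$ in $X(T)$, and
\[
\|\Phi_\varphi(0)\|_{X(T)}\le C_0\|\varphi\|_{\cH}+CT^{-1/2}<r/2 .
\]
So it has a unique fixed point $h$ in that ball, and
\begin{equation}\label{eq:size}
\|h\|_{X(T)}\le2C_0\|\varphi\|_{\cH}+2CT^{-1/2}<r .
\end{equation}
By Proposition \ref{prop:lin}, $h$ solves \eqref{eq:h} and $h[T]-\varphi\in E_T$.

Next, $F:=\Box h=N(h)-qh$ lies in $Y(T)$. Thus $g:=h-G^-F$ is a free wave for $t\ge T$. By \eqref{eq:tail} and dominated convergence,
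\[
\|h[t]-g[t]\|_{\cH}\lesssim\|F\|_{Y(t)}\to0\qquad(t\to\infty).
\]
Hence $W+h$ is a solution of \eqref{eq:main} on $[t_0,\infty)$ that satisfies \eqref{eq:scatter}.

Stability enters only now. It gives $E_T=\{0\}$, so $h[t_0]=\varphi$. With $\varphi=u[t_0]-W[t_0]$, uniqueness gives $u=W+h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Apply Lemma \ref{lem:nonlin} on each interval $[\tau,\infty)$ with $\tau\ge T$. It shows that $\|N(0)\|_{Y^\sharp(T)}\lesssim T^{-1/2}$, and that $N$ is $\delta$-Lipschitz from the closed ball of radius $r$ in $X^\sharp(T)$ to $Y^\sharp(T)$. For large $T$ the map
\[
h\mapsto\Omega^-G^-N(h)
\]
is therefore a contraction of that ball. Its fixed point solves \eqref{eq:h} and has $\|h\|_{X^\sharp(T)}\lesssim T^{-1/2}$. In particular $\|h[t]\|_{\cH}\lesssim t^{-1/2}$ for $t\ge T$. Take $u=W+h$.
\end{proof}

\subsection{Unstable solitons}\label{sec:unstable}
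We now allow $n>0$. The next two theorems are the conditional stability and existence results of \cite[Section 3.2]{C}, for any number of solitons and of negative eigenvalues.

\begin{thm}\label{thm:cond}
There are $\epsilon,T_0>0$ such that for each $t_0\ge T_0$ there are an $n$-dimensional subspace $E\subset\cH$ and a smooth map
\[
\Gamma:\{\varphi\in E^\perp:\|\varphi\|_{\cH}<\epsilon\}\to E,\qquad\|\Gamma(\varphi)\|_{\cH}\lesssim\|\varphi\|_{\cH}+t_0^{-1/2},
\]
with the following property. If $u[t_0]$ lies on the smooth manifold of codimension $n$
\[
\mathcal M:=\big\{W[t_0]+\varphi+\Gamma(\varphi):\ \varphi\in E^\perp,\ \|\varphi\|_{\cH}<\epsilon\big\},
\]
then the solution $u$ of \eqref{eq:main} exists on $[t_0,\infty)$ and satisfies \eqref{eq:scatter} for some free wave $g$.
\end{thm}

\begin{proof}
Let $T=t_0$ and $E=E_T$, and let $h_\varphi$ be the fixed point of \eqref{eq:Phi}. Put $\Gamma(\varphi)=h_\varphi[T]-\varphi$. The proof of Theorem \ref{thm:stab} gives every assertion except the smoothness of $\Gamma$. For $1\le b\le5$,
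\[
|W^{5-b}h_1\cdots h_b|\le\sum_{k=1}^b\big(W^4|h_k|+|h_k|^5\big).
\]
By \eqref{eq:lattice}, these multilinear expressions are bounded in $Y(T)$ when the $h_k$ lie in the unit ball of $X(T)$. So $N:X(T)\to Y(T)$ is a continuous polynomial, and $\Phi_\varphi(h)$ is smooth in $(\varphi,h)$. By \eqref{eq:size}, $h_\varphi$ lies in the interior of the ball, where $\|D_h\Phi_\varphi\|\le1/2$. The implicit function theorem shows that $\varphi\mapsto h_\varphi$ is smooth.
\end{proof}

\begin{thm}
Theorem \ref{thm:exist}, including the rate $t^{-1/2}$, holds for every $n\ge0$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{thm:exist} did not use $n=0$.
\end{proof}

\section{Appendix: Linear Theory}

Here we prove Lemma \ref{lem:free} and Proposition \ref{prop:lin}.

\subsection{Free waves}\label{sec:free}
We use conservation of energy and the Strichartz inequality $\|g\|_{L^5_tL^{10}_x}\lesssim\|g[0]\|_{\cH}$ for free waves on $\R^{1+3}$; see \cite{GV,KT}.

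\begin{proof}[Proof of Lemma \ref{lem:free}]
For free waves it remains to bound the weighted norms, and it suffices to treat $g=e^{\pm it\sqrt{-\Delta}}f$ with $f$ Schwartz. In polar coordinates,
\[
g(t,y+v_jt)=c\int_{S^2}\int_0^\infty e^{it\mu(v_j\cdot\omega\pm1)}e^{i\mu y\cdot\omega}\hat f(\mu\omega)\,\mu^2\,d\mu\,d\omega ,
\]
and $|v_j\cdot\omega\pm1|\ge1-|v_j|$. Plancherel's theorem in $\mu$, followed by the Cauchy--Schwarz inequality in $\omega$, gives
\[
\int_\R|g(t,y+v_jt)|^2\,dt\lesssim\|f\|_{\dot H^1}^2
\]
uniformly in $y$. Integrating against $\jb{y}^{-\beta}dy$ proves the first claim. By Duhamel's formula and Minkowski's inequality it follows that
\begin{equation}\label{eq:L1L2}
\|G^\pm F\|_X\lesssim\|F\|_{L^1_tL^2_x}.
\end{equation}

Now fix $k$, and let $F$ be bounded with compact support. For $(\nu,a)\in\Z\times\Z^3$, let $F_{\nu,a}$ be the restriction of $F$ to the cell where $(t,x-v_kt)\in(\nu,a)+[0,1)^4$. By \eqref{eq:L1L2}, $\|G^\pm F_{\nu,a}\|_X\lesssim\|F_{\nu,a}\|_{L^2_{t,x}}$. By \eqref{eq:kirch}, $G^\pm F_{\nu,a}$ is supported where
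\[
\big|\,t-\big(\nu\pm|x-a-\nu v_k|\big)\big|\le4 .
\]
When $\nu$ increases by one, $\nu\pm|x-a-\nu v_k|$ increases by at least $1-|v_k|$. For fixed $a$ these supports therefore have bounded overlap, so
\[
\Big|\sum_\nu G^\pm F_{\nu,a}\Big|^2\lesssim\sum_\nu|G^\pm F_{\nu,a}|^2
\]
pointwise, and likewise for the first derivatives. Every Lebesgue exponent in the norm of $X$ is at least $2$. Minkowski's inequality in $\nu$ and the Cauchy--Schwarz inequality in $a$ thus give
\[
\|G^\pm F\|_X\lesssim\sum_a\Big(\sum_\nu\|F_{\nu,a}\|_{L^2_{t,x}}^2\Big)^{1/2}\lesssim\Big(\sum_a\jb{a}^{-\beta}\Big)^{1/2}\|F\|_{Z_k}\lesssim\|F\|_{Z_k}.
\]
General $F$ are handled by truncation. Since the kernel in \eqref{eq:kirch} is positive, monotone convergence shows that the integral converges absolutely almost everywhere for every $F\in Y$, and it then equals the limit of the truncated integrals.
\end{proof}

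\subsection{Interaction of two potentials}
A wave emitted near one soliton is small near any other soliton at late times.

\begin{lem}\label{lem:cross}
Let $\kappa=(\beta-3)/4$. For $j\ne k$ and $T\ge1$,
\[
\|q_jG^\pm F\|_{Z_j(T)}\lesssim T^{-\kappa}\|F\|_{Z_k}.
\]
\end{lem}

\begin{proof}
Put $\sigma=\beta/2-\kappa>3/2$. For $t\ge T$ we have $d_jd_k\gtrsim T$, hence $\rho_j=d_j^{-\sigma}d_j^{-\kappa}\lesssim T^{-\kappa}d_j^{-\sigma}d_k$. Since $|q_j|\lesssim\rho_j^2$, it suffices to prove
\begin{equation}\label{eq:cross}
\|d_j^{-\sigma}d_k\,G^\pm F\|_{L^2(\R^{1+3})}\lesssim\|F\|_{Z_k}.
\end{equation}

We may assume $v_k=0$. Indeed, the transformations \eqref{eq:boost} preserve Lebesgue measure and map timelike lines to timelike lines. They commute with $G^\pm$, which is convolution with $\frac1{2\pi}\mathbf 1_{\pm t>0}\,\delta(t^2-|x|^2)$. Finally, $d_j$ is comparable to one plus the Euclidean distance in $\R^{1+3}$ to the line $x=v_jt$, and an invertible linear map changes distances by a bounded factor.

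With $v_k=0$, the Cauchy--Schwarz inequality in \eqref{eq:kirch} and the bound \eqref{eq:conv} give
\[
\big|d_k\,G^\pm F\big|^2(t,x)\lesssim\int\jb{z}^{\beta}\,|F(t\mp|x-z|,z)|^2\,dz .
\]
Set $x=y+v_jt$ and integrate in $t$. The Lipschitz function $t\mapsto t\mp|y+v_jt-z|$ has derivative at least $1-|v_j|$, so a change of variables yields
\[
\int_\R\big|d_k\,G^\pm F\big|^2(t,y+v_jt)\,dt\lesssim\|F\|_{Z_k}^2 .
\]
Integrating against $\jb{y}^{-2\sigma}dy$ gives \eqref{eq:cross}.
\end{proof}

\subsection{One potential}

\begin{lem}\label{lem:one}
There are bounded operators $B_j^\pm$ on $Z_j$ with $(I+q_jG^\pm)B_j^\pm=I$ such that, for every $T\ge1$:
\begin{enumerate}
\item[(a)] the data $(G^+B_j^+f)[T]$, $f\in Z_j(T)$, form a space of dimension at most $n_j$;
\item[(b)] $\|B_j^-f\|_{Z_j^\sharp(T)}\lesssim\|f\|_{Z_j^\sharp(T)}$ for $f\in Z_j^\sharp(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
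\emph{Construction.} We work in the rest frame \eqref{eq:boost} and drop the primes. There $q_j$ is the static potential $p$ of $L=L_j$, and $\rho_j$ is comparable to $\rho=\jb{x}^{-\beta/2}$. Let $f$ be bounded with compact support, and let
\[
u(t)=\int_{-\infty}^t\frac{\sin((t-s)\sqrt L)}{\sqrt L}f(s)\,ds
\]
be the retarded solution of $(\Box+p)u=f$. Then $u=G^+(f-pu)$. By finite speed of propagation, $u$ vanishes outside the causal future of the support of $f$.

The norm $\|P_cu(t)\|_{L^2}$ grows at most linearly. For $\operatorname{Im}z=\eta>0$ we thus have
\[
\int e^{izt}P_cu(t)\,dt=(L-z^2)^{-1}P_c\int e^{izt}f(t)\,dt .
\]
Plancherel's theorem and Theorem \ref{thm:lap} give $\|e^{-\eta t}\rho P_cu\|_{L^2_{t,x}}\lesssim\|e^{-\eta t}\rho^{-1}f\|_{L^2_{t,x}}$ uniformly in $\eta$. Letting $\eta\to0$,
\begin{equation}\label{eq:smooth}
\|\rho P_cu\|_{L^2_{t,x}}\lesssim\|f\|_{Z_j}.
\end{equation}

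In the stable case $P_cu=u$, and the sums over $\ell$ below are empty. In general, let $\phi_\ell$, $1\le\ell\le n_j$, be real orthonormal eigenfunctions with $L\phi_\ell=-\lambda_\ell^2\phi_\ell$ and $\lambda_\ell>0$. Put $f_\ell(s)=\jb{f(s),\phi_\ell}$. The $\phi_\ell$-component of $u$ is $\int_{-\infty}^t\lambda_\ell^{-1}\sinh(\lambda_\ell(t-s))f_\ell(s)\,ds$. We remove its growth by setting
\begin{align*}
\tilde u&:=u-\sum_\ell\frac{e^{\lambda_\ell t}\phi_\ell}{2\lambda_\ell}\int_\R e^{-\lambda_\ell s}f_\ell(s)\,ds\\
&\phantom{:}=P_cu-\sum_\ell\frac{\phi_\ell}{2\lambda_\ell}\int_\R e^{-\lambda_\ell|t-s|}f_\ell(s)\,ds .
\end{align*}
By \eqref{eq:smooth} and Young's convolution inequality, $\|\rho\tilde u\|_{L^2_{t,x}}\lesssim\|f\|_{Z_j}$. Hence $B_j^+f:=f-p\tilde u$ extends to a bounded operator on $Z_j$. By \eqref{eq:kirch},
\[
G^+\big(p\,e^{\lambda_\ell t}\phi_\ell\big)=e^{\lambda_\ell t}(-\Delta+\lambda_\ell^2)^{-1}(p\phi_\ell)=-e^{\lambda_\ell t}\phi_\ell .
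\]
Therefore $G^+B_j^+f=\tilde u$, and so $(I+pG^+)B_j^+f=f$. Reversing time in the rest frame gives $B_j^-$.

\emph{Proof of \textup{(a)}.} Return to the original frame. Let $\cE^\pm$ be the span of the $n_j$ functions $e^{\pm\lambda_\ell t'}\phi_\ell(x')$. For every $\tau$ we claim:
\begin{equation}\label{eq:causal}
\begin{gathered}
\text{if $f\in Z_j$ vanishes on the half-space $\pm(t-\tau)<0$,}\\
\text{then $G^\pm B_j^\pm f$ agrees there with an element of $\cE^\pm$.}
\end{gathered}
\end{equation}
For bounded $f$ with compact support, this holds because the causal future and past do not depend on the frame, so that $u$ vanishes on the half-space. It extends to all $f$ by truncation, since finite dimensional subspaces of $L^2_{\rm loc}$ are closed. By continuity in time, $(G^+B_j^+f)[T]$ is determined linearly by the restriction of $G^+B_j^+f$ to $t<T$. So \eqref{eq:causal} gives (a).

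\emph{Proof of \textup{(b)}.} Let $\|f\|_{Z_j^\sharp(T)}=1$ and $\tau\ge T$. Write $f=f_1+f_2$ with $f_1=\mathbf 1_{t<\tau/2}f$. Then
\[
\|B_j^-f_2\|_{Z_j}\lesssim\|f_2\|_{Z_j}\le(2T/\tau)^{1/2}.
\]
By \eqref{eq:causal} and Lemma \ref{lem:free}, on $t>\tau/2$ we have
\[
B_j^-f_1=-q_jG^-B_j^-f_1=-q_j\psi,\qquad\psi\in\cE^-,\quad\|\rho_j\psi\|_{L^2(t>\tau/2)}\lesssim1 .
\]
In the stable case $\psi=0$, and (b) follows.

In general, consider the shifts $\theta_a\psi(t,x)=\psi(t+a,x+av_j)$ for $a\ge0$. They fix $\rho_j$ and multiply $e^{-\lambda_\ell t'}\phi_\ell(x')$ by $e^{-\lambda_\ell a/\gamma_j}$. Regard the elements of $\cE^-$ as functions on $t>0$. Those for which the norm $\|\rho_j\,\cdot\,\|_{L^2(t>0)}$ is finite form a finite dimensional space invariant under $\theta_a$. All norms on this space are equivalent, so $\theta_a$ has norm $O(e^{-ca})$ on it for some $c>0$. Applying $\theta_{\tau/2}$ to its element $\theta_{\tau/2}\psi$, we get
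\[
\|B_j^-f_1\|_{Z_j(\tau)}\lesssim\|\rho_j\psi\|_{L^2(t>\tau)}\lesssim e^{-c\tau/2}\lesssim(T/\tau)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The charge transfer model}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Fix a sign and put $R_k=G^\pm B_k^\pm$, so that $(\Box+q_k)R_kf=f$. Let $\mathcal Z=\prod_jZ_j(T)$ for the sign $+$, and $\mathcal Z=\prod_jZ_j^\sharp(T)$ for the sign $-$. For $f=(f_1,\dots,f_m)\in\mathcal Z$ define
\[
(Kf)_j:=\mathbf 1_{t\ge T}\;q_j\sum_{k:\,k\ne j}R_kf_k .
\]
Then $\|K\|_{\mathcal Z\to\mathcal Z}\lesssim T^{-\kappa}$. For the sign $+$ this follows from Lemma \ref{lem:cross} and the boundedness of $B_k^+$. For the sign $-$, the operator $G^-$ sees only later values of its source, so Lemma \ref{lem:cross} gives
\[
\|q_jR_kf_k\|_{Z_j(\tau)}\lesssim\tau^{-\kappa}\|B_k^-f_k\|_{Z_k(\tau)},\qquad\tau\ge T,
\]
and we apply Lemma \ref{lem:one}(b).

For large $T$ the Neumann series therefore inverts $I+K$, with $\|(I+K)^{-1}\|\le2$. Given $g$, set
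\[
f:=-(I+K)^{-1}(q_1g,\dots,q_mg),\qquad\Omega^\pm g:=g+\sum_kR_kf_k .
\]
The uniform bounds on $\Omega^\pm$ follow from Lemma \ref{lem:free}, \eqref{eq:tail} and Lemma \ref{lem:one}. For $t>T$,
\[
(\Box+q)\,\Omega^\pm g=\Box g+\sum_j\big(q_jg+f_j+(Kf)_j\big)=\Box g .
\]
Finally, by Lemma \ref{lem:one}(a), the data $(\Omega^+g-g)[T]=\sum_k(R_kf_k)[T]$ lie in a subspace of $\cH$ of dimension at most $n$ that does not depend on $g$. Let $E_T$ be any $n$-dimensional subspace containing it.
\end{proof}

\begin{thebibliography}{JLSX}

\bibitem[A]{A} S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 151--218.

\bibitem[BG]{BG} M.~Beceanu and M.~Goldberg, \emph{Strichartz estimates and maximal operators for the wave equation in $\R^3$}, J. Funct. Anal. \textbf{266} (2014), 1476--1510.

\bibitem[C]{C} G.~Chen, \emph{Multisolitons for the defocusing energy critical wave equation with potentials}, Comm. Math. Phys. \textbf{364} (2018); arXiv:1705.03120. Numbering refers to the arXiv version.

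\bibitem[C1]{C1} G.~Chen, \emph{Strichartz estimates for wave equations with charge transfer Hamiltonians}, Mem. Amer. Math. Soc. \textbf{273} (2021), no.~1339; arXiv:1610.05226.

\bibitem[C2]{C2} G.~Chen, \emph{Wave equations with moving potentials}, arXiv:1610.09586.

\bibitem[CJ]{CJ} G.~Chen and J.~Jendrej, \emph{Strichartz estimates for Klein--Gordon equations with moving potentials}, arXiv:2210.03462.

\bibitem[GV]{GV} J.~Ginibre and G.~Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem[H]{H} G.~A. Hagedorn, \emph{Asymptotic completeness for the impact parameter approximation to three particle scattering}, Ann. Inst. H. Poincar\'e Sect. A \textbf{36} (1982), 19--40.

\bibitem[JK]{JK} A.~Jensen and T.~Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. \textbf{46} (1979), 583--611.

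\bibitem[JLSX]{JLSX} H.~Jia, B.~Liu, W.~Schlag and G.~Xu, \emph{Generic and non-generic behavior of solutions to defocusing energy critical wave equation with potential in the radial case}, Int. Math. Res. Not. (2017), 5977--6035.

\bibitem[JLX]{JLX} H.~Jia, B.~Liu and G.~Xu, \emph{Long time dynamics of defocusing energy critical $3+1$ dimensional wave equation with potential in the radial case}, Comm. Math. Phys. \textbf{339} (2015), 353--384.

\bibitem[Kad]{Kad} I.~Kadar, \emph{Construction of multi-soliton solutions for the energy critical wave equation in dimension 3}, arXiv:2409.05267.

\bibitem[K1]{K1} T.~Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem[K2]{K2} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

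\bibitem[KT]{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem[MM]{MM} Y.~Martel and F.~Merle, \emph{Construction of multi-solitons for the energy-critical wave equation in dimension 5}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1113--1160.

\bibitem[P]{P} G.~Perelman, \emph{Asymptotic stability of multi-soliton solutions for nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations \textbf{29} (2004), 1051--1095.

\bibitem[RS]{RS} I.~Rodnianski and W.~Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. \textbf{155} (2004), 451--513.

\bibitem[SS]{SS} H.~F. Smith and C.~D. Sogge, \emph{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations \textbf{25} (2000), 2171--2183.

\bibitem[Y]{Y} K.~Yajima, \emph{A multi-channel scattering theory for some time dependent Hamiltonians, charge transfer problem}, Comm. Math. Phys. \textbf{75} (1980), 153--178.

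\end{thebibliography}

\end{document}
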